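\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPI}{\mathsf{KPI}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\Coll}{\textsf{-Collection}}
\newcommand{\Fnd}{\textsf{-Foundation}}
\newcommand{\Sep}{\textsf{-Separation}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Underspill and partially-elementary end extensions of models of set theory}
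\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\KP$ be Kripke-Platek Set Theory with foundation restricted to $\Pi_1$-formulae. McKenzie, extending work of Barwise and Ressayre, showed that any recursively enumerable theory $T$ true in a countable model of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$ also holds in a $\Sigma_n$-elementary end extension in which a single set contains the original model. We determine exactly which countable models of $\KP$ have this property when $T$ may mention parameters: they are the models of $\Pi_n\Coll$ whose nonstandard ordinals do not form a nonempty $\Sigma_{n+1}$-definable class. This condition is strictly weaker than $\Sigma_{n+1}\Fnd$. It cannot be omitted, even if parameters are forbidden and the extension is only required to be proper. For every $n$, we construct a countable $\omega$-standard model of $\KP+\Pi_n\Coll+\Pi_{n+1}\Fnd$ and a sentence $\sigma$ true in it such that no proper $\Sigma_n$-elementary end extension satisfies $\KP+\sigma$. It follows that this theory does not prove $\Sigma_{n+1}\Fnd$; in particular, $\KP$ does not prove $\Sigma_1\Fnd$. For $n\geq 1$, we also find a countable model of $\KP+\textsf{Infinity}+\textsf{Powerset}+\VL+\Pi_n\Coll$ that has no proper $\Sigma_n$-elementary end extension satisfying the same axioms.
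\end{abstract}

\section{Introduction}

By a theorem of Keisler and Morley \cite{km68}, a countable model of $\mathsf{ZF}$ can always be properly end extended without changing the truth value of any formula. For weaker theories, the elementarity of the extension has to be traded against the axioms that it satisfies. Kaufmann \cite{kau81} obtains $\Sigma_{n+1}$-elementary end extensions from $\Pi_n\Coll$ when $n\geq 1$, but McKenzie \cite{mck24, mck25} shows that it may be impossible for such an extension to satisfy even $\Pi_{n-1}\Coll$. On the other side, Barwise \cite[Appendix]{bar75} builds end extensions of countable models of $\KP+\textsf{Foundation}$ that retain any prescribed recursively enumerable part of the theory of the model. Ressayre \cite{res87} reduces the foundation needed to $\Sigma_1\Fnd$, and remarks that $\Sigma_n$-elementarity can be added given $\Pi_n\Coll$ and foundation for both $\Sigma_{n+1}$- and $\Pi_{n+1}$-formulae. The main theorem of \cite{mck24}, quoted below as Theorem \ref{Th:McKenzie}, achieves this with only $\Pi_n\Coll$ and $\Sigma_{n+1}\Fnd$. The extensions that it produces are \emph{covering}: one new set contains every old set. Can the remaining foundation hypothesis also be removed? If not, what is the weakest hypothesis that can take its place? This paper answers both questions for every $n\in\omega$.

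In section \ref{sec:negative} we show that $\Sigma_{n+1}\Fnd$ can be neither removed nor exchanged for $\Pi_{n+1}\Fnd$. There is a countable $\omega$-standard model $\cM$ of $\KP+\Pi_n\Coll+\Pi_{n+1}\Fnd$, and a sentence $\sigma$ true in $\cM$, such that the only $\Sigma_n$-elementary end extension of $\cM$ satisfying $\KP+\sigma$ is $\cM$ itself (Theorem \ref{Th:Counterexample}). Consequently, $\Pi_{n+1}\Fnd$ does not imply $\Sigma_{n+1}\Fnd$ over $\KP+\Pi_n\Coll$. We have not found this independence in the literature, even for $n=0$. For $n \geq 1$, the implication does hold once \textsf{Infinity} and \textsf{Powerset} are added \cite[\S 5]{mck24}.

Section \ref{sec:positive} contains our main result, Theorem \ref{Th:Main}. Say that a model has \emph{$\Sigma_{n+1}$-underspill} if its class of nonstandard ordinals is empty or is not $\Sigma_{n+1}$-definable. We prove that if a countable model $\cM$ of $\KP$ satisfies $\Pi_n\Coll$ and has $\Sigma_{n+1}$-underspill, then every theory that is true in $\cM$ and $\Sigma_{n+1}$-definable over $\cM$ holds in a covering $\Sigma_n$-elementary end extension of $\cM$. Conversely, both hypotheses follow from the conclusion, and already from its restriction to single sentences with parameters. The theorems of Ressayre and McKenzie are special cases. The new cases include all countable $\omega$-nonstandard models of $\KP+\Pi_n\Coll$ with $\Sigma_{n+1}$-induction on the natural numbers, and all countable recursively saturated models of $\KP+\Pi_n\Coll$.

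The models of section \ref{sec:negative} do not satisfy \textsf{Powerset}, and the sentence $\sigma$ is made to fit the model. In section \ref{sec:powerset} we show that, for $n\geq 1$ and $\omega$-nonstandard models, the end extension theorem can fail in the presence of \textsf{Powerset} and $\VL$, and for the base theory itself (Theorem \ref{Th:Powerset}).

\section{Background} \label{sec:background}

We work in $\ZFC$ and use the notation of \cite{mck24}. The language of set theory is denoted $\cL$. For a class of formulae $\Gamma$, the schemes $\Gamma\Sep$ and $\Gamma\Coll$ have their usual meaning, and $\Gamma\Fnd$ says that each nonempty class defined by a formula in $\Gamma$ has an $\in$-minimal member. Parameters are allowed in all schemes. The axioms of $\KP$ are \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, $\Delta_0\Sep$, $\Delta_0\Coll$ and $\Pi_1\Fnd$. Adding \textsf{Infinity} gives $\KPI$. We will use the following facts without comment.
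\begin{itemize}
\item In $\KP$, the transitive closure $\mathsf{TC}(x)$, rank, the function $\alpha\mapsto L_\alpha$, the operations of syntax, and satisfaction in set structures are all available and $\Delta_1$. Truth for $\Delta_0$-formulae is $\Delta_1$, and for $n\geq 1$ truth for $\Sigma_n$-formulae is $\Sigma_n$ (see \cite[\S 2]{mck24}).
\item $\KP+\Pi_n\Coll$ proves $\Sigma_{n+1}\Coll$ and $\Delta_{n+1}\Sep$. In this theory the classes $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed under bounded quantification, up to equivalence \cite[2.4 and 4.13]{flw16}.
\end{itemize}

Let $\cM=\langle M,\in^\cM\rangle$ be a model of $\KP$. For $a\in M$, put $a^*=\{x\in M\mid x\in^\cM a\}$. A subset of $M$ is {\bf $\Sigma_n$ over $\cM$} if a $\Sigma_n$-formula with parameters defines it. We write $\cM\prec_{e,n}\cN$ if $\cM$ is a $\Sigma_n$-elementary substructure of $\cN$ and no element of $M$ acquires new members in $\cN$. In this situation, $\Sigma_{n+1}$-formulae persist from $\cM$ to $\cN$. The extension is {\bf proper} if $N\neq M$, and {\bf covering} if there is $d\in N$ such that $x\in^\cN d$ for all $x\in M$. A covering extension is proper, since no element of $M$ belongs to itself.

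\begin{theorem} \label{Th:McKenzie}
(McKenzie \cite[\S 4]{mck24}) Let $n\geq 1$, and let $\cM$ be a countable model of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Fnd$. Each recursively enumerable $\cL$-theory true in $\cM$ holds in some covering $\Sigma_n$-elementary end extension of $\cM$. \qed
\end{theorem}

The corresponding result for $n=0$ and proper extensions is \cite[Theorem 2.15]{res87}.

An ordinal $\alpha$ of $\cM$ is {\bf standard} if $\in^\cM$ well-orders $\alpha^*$, and $\cM$ is {\bf $\omega$-standard} if all of its natural numbers are standard. The standard ordinals form an initial segment that is closed under successor, and there is never a least nonstandard ordinal.

\begin{definition}
A model $\cM$ of $\KP$ has {\bf $\Sigma_{n+1}$-underspill} if every nonempty class of ordinals that is $\Sigma_{n+1}$ over $\cM$ and contains all nonstandard ordinals contains a standard ordinal. Equivalently, the class of nonstandard ordinals is empty or is not $\Sigma_{n+1}$ over $\cM$.
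\end{definition}

Section \ref{sec:negative} uses some hyperarithmetic theory, for which we refer to \cite{bar75, sac90}. Let $\cO$ be the set of indices of recursive well-orderings, and let $\omega_1^x$ be the least ordinal that is not recursive in the real $x$. If $\omega_1^x=\omega_1^{\mathrm{CK}}$, then $\cO$ is not hyperarithmetic in $x$. An admissible set (a transitive model of $\KP$) that contains a well-ordering also contains its isomorphism with an ordinal. In the least admissible set containing $\omega$ and $x$, every set is countable and the reals are exactly those that are hyperarithmetic in $x$.

\begin{theorem} \label{Th:Gandy}
(Gandy; see \cite[III.1]{sac90}) Every nonempty $\Sigma^1_1$ set of reals has a member $x$ that is recursive in $\cO$ and satisfies $\omega_1^x=\omega_1^{\mathrm{CK}}$. \qed
\end{theorem}

\begin{theorem} \label{Th:Harrington}
(Harrington; see \cite[\S 2]{fft10}) Let $\alpha$ be a recursive ordinal. There are a recursive sequence $\langle\chi_k\mid k\in\omega\rangle$ of $\Pi^0_1$-formulae and a sequence $\langle a_k\mid k\in\omega\rangle$ in $\omega^\omega$ such that each $a_k$ is the unique solution of $\chi_k$ and is not recursive in the $\alpha$-th jump of $\langle a_j\mid j\neq k\rangle$. \qed
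\end{theorem}

Theorem \ref{Th:Harrington} is needed only for the case $n=0$ of Theorem \ref{Th:Counterexample}. For $n\geq 1$ we use Jensen's $\diamondsuit$-sequence, transferred from $\omega_1$ to $L_{\omega_1}$ by the canonical enumeration.

\begin{theorem} \label{Th:Diamond}
(Jensen \cite{jen72}) Assume $\VL$. There are binary relations $Q_\alpha$ and $Z_\alpha$ on $L_\alpha$, for $\alpha<\omega_1$, such that the sequence of these pairs is definable over $L_{\omega_1}$ without parameters, and any two binary relations $Q$ and $Z$ on $L_{\omega_1}$ restrict to $Q_\alpha$ and $Z_\alpha$ for stationarily many $\alpha$. \qed
\end{theorem}

\section{Limitations of the end extension theorem} \label{sec:negative}

In this section we construct $\omega$-standard models of $\KPI+\Pi_n\Coll+\Pi_{n+1}\Fnd$ in which $\Sigma_{n+1}$-underspill fails, and use this failure to rule out end extensions. Each model is the union of the terms with nonstandard index in a \emph{decreasing} $\Sigma_n$-elementary chain. This should be compared with Ressayre's model of $\Sigma_{n+1}\Fnd$ without $\Pi_{n+1}\Fnd$, which is obtained by cutting an increasing chain (see \cite{res87} and \cite[\S 5]{mck24}).

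The chains will live in models of finite fragments of $\ZFC$. Whenever we argue inside such a model, we assume that the fragment includes the finitely many axioms used. Call such a model $\cW=\langle W,E\rangle$ {\bf low} if it is $\omega$-standard, $W=\omega$, $E$ is recursive in $\cO$, and $\omega_1^E=\omega_1^{\mathrm{CK}}$. By Theorem \ref{Th:Gandy}, a sentence that holds in an $\omega$-standard model of the fragment holds in a low one. In particular, every finite fragment of $\ZFC$ has a low model.

\begin{lemma} \label{Th:Low}
Let $\cW$ be low. The set of standard ordinals of $\cW$ is arithmetical in $\cO$, and some nonstandard ordinal is recursive according to $\cW$.
\end{lemma}

\begin{proof}
The order type of a standard ordinal is recursive in $E$, and is therefore a recursive ordinal. Conversely, each recursive well-ordering is isomorphic in $\cW$ to an ordinal, which must be standard. So $\alpha$ is standard if and only if, for some $e\in\cO$, $\cW$ believes that $\alpha$ is the order type of the relation with index $e$. This proves the first claim. If the second failed, then $\cO$ would coincide with the $\cO$ of $\cW$ and be arithmetical in $E$, contradicting $\omega_1^E=\omega_1^{\mathrm{CK}}$.
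\end{proof}

\begin{definition} \label{Df:Tower}
Let $n\in\omega$. An {\bf $n$-tower} consists of a low model $\cW$, a nonstandard ordinal $\delta$ of $\cW$, elements $c$, $R$ and $\langle H_\gamma\mid\gamma<\delta\rangle$ of $\cW$, and a $\Sigma_{n+1}$-formula $\phi$, such that the following hold in $\cW$:
\begin{itemize}
\item[(T1)] each $H_\gamma$ is a transitive model of $\KPI+\Pi_n\Coll$ with $\delta,c,R\in H_\gamma$, and $H_\gamma\prec_{e,n}H_\beta$ whenever $\beta<\gamma<\delta$;
\item[(T2)] for all $\xi,\gamma<\delta$, $H_\gamma\models\phi(\xi,c)$ if and only if $\gamma\leq\xi$;
\item[(T3)] $R$ is a set of subsets of $\omega$, and each $H_\gamma$ satisfies that every set can be injected into $R$.
\end{itemize}
The {\bf limit} of the tower is the substructure $\cM$ of $\cW$ with domain
\[
M=\bigcup\{H_\gamma^*\mid \gamma<\delta \textrm{ and } \gamma \textrm{ is nonstandard}\}.
\]
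The tower is {\bf absolute} if one parameter-free formula defines $\langle\delta,c,R\rangle$ in $\cM$ and in every model $\cN$ of $\KP$ with $\cM\prec_{e,n}\cN$.
\end{definition}

We do not distinguish between $H_\gamma$ and the substructure of $\cW$ with domain $H_\gamma^*$.

\begin{lemma} \label{Th:Limit}
The limit $\cM$ of an $n$-tower is a countable $\omega$-standard model of $\KPI+\Pi_n\Coll+\Pi_{n+1}\Fnd$. For $\xi<\delta$, $\cM\models\phi(\xi,c)$ if and only if $\xi$ is nonstandard.
\end{lemma}

\begin{proof}
Since $\cM$ is the union of a $\Sigma_n$-elementary chain, it is a $\Sigma_n$-elementary extension of each member of that chain. Together with (T1), this gives
\begin{equation} \label{eq:Sandwich}
H_\gamma\prec_{e,n}\cM\prec_{e,n}H_\beta\quad\textrm{for standard }\beta\textrm{ and nonstandard }\gamma<\delta.
\end{equation}
If $\xi<\delta$ is nonstandard, then $\phi(\xi,c)$ holds in $H_\xi$ and hence in $\cM$. If $\xi$ is standard, then it fails in $H_{\xi+1}$ and hence in $\cM$. The axioms of $\KPI$ other than collection and foundation clearly pass to $\cM$.

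To verify collection, suppose that $\cM\models(\forall x\in b)\exists y\,\theta(x,y,\vec a)$, where $\theta$ is $\Pi_n$. Fix a nonstandard $\gamma_0$ with $b,\vec a\in H_{\gamma_0}^*$. By (\ref{eq:Sandwich}), the set
\[
\{\gamma\leq\gamma_0\mid H_\gamma\models(\forall x\in b)\exists y\,\theta(x,y,\vec a)\}
\]
of $\cW$ contains every standard ordinal. It therefore contains a nonstandard $\gamma$, as otherwise $\cW$ would have a least nonstandard ordinal. Collection in $H_\gamma$ provides a set of witnesses, and by (\ref{eq:Sandwich}) this set also works in $\cM$.

To verify foundation, suppose that $\cM\models\psi(x_0,\vec a)$, where $\psi$ is $\Pi_{n+1}$. Fix a nonstandard $\gamma_0$ with $x_0,\vec a\in H_{\gamma_0}^*$, and let $t=\mathsf{TC}(\{x_0\})$. It suffices to find a minimal member of $X=\{x\in t^*\mid\cM\models\psi(x,\vec a)\}$. In $\cW$, define
\[
X_\gamma=\{x\in t\mid H_\gamma\models\psi(x,\vec a)\}\qquad(\gamma\leq\gamma_0).
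\]
These sets increase with $\gamma$. By (\ref{eq:Sandwich}), $X_\beta^*\subseteq X\subseteq X_\gamma^*$ for standard $\beta$ and nonstandard $\gamma\leq\gamma_0$. In particular, the least $\beta_0$ with $x_0\in X_{\beta_0}$ is standard. For $\beta_0\leq\gamma\leq\gamma_0$, let $r(\gamma)$ be the least rank of a member of $X_\gamma$. In $\cW$, the function $r$ is nonincreasing and so has finite range. Since $\cW$ is $\omega$-standard, the interval $[\beta_0,\gamma_0]$ splits into a standard finite number of intervals, each with a least element, on which $r$ is constant. Consider the last of these intervals whose least element $\beta$ is standard. It contains a nonstandard $\gamma$, because there is no least nonstandard ordinal. Choose $x\in X_\beta^*$ of rank $r(\beta)=r(\gamma)$. Then $x\in X$, and no member of $x$ lies in $X_\gamma^*$. So $x$ is minimal in $X$.
\end{proof}

The limit of a tower can define its own standard ordinals. It can therefore define $\cO$, and from $\cO$ it can recover a list of all of its elements. We now use this list to prevent the addition of new sets.

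\begin{lemma} \label{Th:Sealing}
Let $\cM$ be the limit of an absolute $n$-tower. There is an $\cL$-sentence $\sigma$, true in $\cM$, such that if $\cM\prec_{e,n}\cN$ and $\cN\models\KP+\sigma$, then $\cN=\cM$.
\end{lemma}

\begin{proof}
Since the tower is absolute, we may use $\delta$, $c$ and $R$ as parameters in $\sigma$. Let $\sigma_0$ say that $\{\xi<\delta\mid\phi(\xi,c)\}$ has no least element. By Lemma \ref{Th:Limit}, $\cM\models\sigma_0$.

Suppose that $\cM\prec_{e,n}\cN\models\KP+\sigma_0$. In $\cN$, the class $\{\xi<\delta\mid\phi(\xi,c)\}$ still contains every nonstandard $\xi<\delta$. It contains no standard ordinal, since it would then have a least element. It follows that $\cO$ is defined in $\cN$ by the formula
\[
(\exists\xi<\delta)(\neg\phi(\xi,c)\land e\textrm{ is an index of a recursive relation isomorphic to }\xi).
\]
Indeed, a relation isomorphic to a standard ordinal is a well-ordering. Conversely, if $e\in\cO$, then the required isomorphism belongs to every $H_\gamma$, because these sets are admissible in $\cW$. Consequently, each relation on $\omega$ that is arithmetical in $\cO$ has a single definition that is correct in all such $\cN$, including $\cM$.

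Say that $z$ is a {\bf code} of $t$ if $t$ is transitive, $0,1\in t$, and there is an injection $f:t\longrightarrow R$ with $z=\{\langle f(u),f(v)\rangle\mid u\in v\in t\}$. The field of $z$ is then the range of $f$. So $\KP$ proves that two sets with a common code are isomorphic, and hence equal. By (T3), each element of $\cM$ belongs to a set that has a code in $\cM$.

Recall that $M\subseteq W=\omega$. By Lemma \ref{Th:Low}, the structure $\cM$ is arithmetical in $\cO$, and therefore so are the relations
\begin{align*}
Y_0&=\{i\in M\mid\cM\models(i\textrm{ is a code of some set})\},\\
Y_1&=\{(i,j,k)\in M^3\mid\cM\models(\langle j,k\rangle\in i)\},\\
Y_2&=\{(j,m)\in M\times\omega\mid\textrm{the }m\textrm{-th finite ordinal of }\cM\textrm{ belongs to }j^*\}.
\end{align*}
Write $r_j=\{m\mid(j,m)\in Y_2\}$. Using the definitions of $Y_0$, $Y_1$ and $Y_2$ obtained above, let $\sigma_1$ say that every set belongs to a set having a code $z$ such that, for some $i\in Y_0$,
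\[
(\forall x,y\in R)\bigl(\langle x,y\rangle\in z\iff(\exists j,k\in\omega)((i,j,k)\in Y_1\land x=r_j\land y=r_k)\bigr).
\]
Then $\cM\models\sigma_1$: given a code $z$, take $i$ to be the number $z\in M\subseteq\omega$. Let $\sigma$ be $\sigma_0\land\sigma_1$.

Now let $\cM\prec_{e,n}\cN\models\KP+\sigma$ and $u\in N$. Apply $\sigma_1$ in $\cN$ to obtain a set $t$ containing $u$, a code $z$ of $t$, and $i\in Y_0$. The set $R$ has no new members in $\cN$, so $z$ has the same members as the element $i$ of $M$. Thus $z=i$. But $i$ is a code of some $t'\in M$, and remains so in $\cN$. Hence $t=t'$ and $u\in M$.
\end{proof}

It remains to build absolute towers. For $n=0$ we apply Harrington's theorem at a nonstandard ordinal, an idea taken from Fokina, Friedman and T\"ornquist \cite[\S 3]{fft10}.

\begin{lemma} \label{Th:ZeroTower}
There is an absolute $0$-tower.
\end{lemma}

\begin{proof}
We first prove the following statement.
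\begin{itemize}
\item[($\dagger$)] There are a recursive sequence $\langle\chi_k\mid k\in\omega\rangle$ of $\Pi^0_1$-formulae and a sequence $a=\langle a_k\mid k\in\omega\rangle$ such that, for each $k$, $a_k$ is the only solution of $\chi_k$ that is hyperarithmetic in $a$, and $a_k$ is not hyperarithmetic in $\langle a_j\mid j\neq k\rangle$.
\end{itemize}
Take a low model $\cW_0$ and a nonstandard ordinal $\alpha$ that it believes to be recursive. Every real $b$ of $\cW_0$ satisfies $\omega_1^b=\omega_1^{\mathrm{CK}}$, and $\cW_0$ correctly iterates the jump of $b$ along each recursive well-ordering. So every real that is hyperarithmetic in $b$ belongs to $\cW_0$ and is there recursive in the $\alpha$-th jump of $b$. Applying Theorem \ref{Th:Harrington} to $\alpha$ inside $\cW_0$ now yields ($\dagger$).

As ($\dagger$) is a theorem of $\ZFC$, it holds in a low model $\cW$. By Lemma \ref{Th:Low}, there is an $e$ that, according to $\cW$, is an index of a recursive well-ordering of $\omega$ whose order type $\delta$ is nonstandard. Work inside $\cW$, and fix witnesses to ($\dagger$). Let $c:\omega\longrightarrow\delta$ be the isomorphism, and let $R=\omega$. For $\gamma<\delta$, let $b_\gamma=\langle a_k\mid c(k)\geq\gamma\rangle$, and let $H_\gamma$ be the least admissible set containing $\omega$ and $b_\gamma$. Each set $\{k\mid c(k)\geq\gamma\}$ is recursive, so $b_\gamma$ is recursive in $b_\beta$ when $\beta<\gamma$. Thus (T1) and (T3) hold. Let $\phi(\xi,c)$ be a $\Sigma_1$-formula expressing
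\[
(\exists k\in\omega)\exists y\,(c(k)=\xi\land y\in\omega^\omega\land\chi_k(y)).
\]
If $c(k)\geq\gamma$, then $a_k\in H_\gamma$. If $c(k)<\gamma$, then every real in $H_\gamma$ is hyperarithmetic in $\langle a_j\mid j\neq k\rangle$, so $\chi_k$ has no solution in $H_\gamma$. This proves (T2).

Finally, in any end extension of the limit that satisfies $\KP$, $c$ is the unique isomorphism from the relation with index $e$ onto an ordinal, $\delta$ is its range, and $R=\omega$. So the tower is absolute.
\end{proof}

For $n\geq 1$, the models $H_\gamma$ must agree about $\Sigma_n$-formulae and disagree about a $\Sigma_{n+1}$-formula. We will arrange this for certain forests, and use forcing to make each forest definable in a model of set theory. The use of $\diamondsuit$ to exclude unwanted generic objects goes back to Jensen \cite{jen70}. From here to the end of Lemma \ref{Th:Trees}, we assume $\VL$.

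A {\bf forest} is a set $A\supseteq\omega_1$ with a parent function from $A^+=A\setminus\omega_1$ to $A$, such that from every point one reaches a {\bf root}, meaning an element of $\omega_1$, in finitely many steps. A {\bf subforest} is a subset that contains the roots and is closed under the parent function. It is {\bf small} if its cardinality is at most $\omega_1$. An {\bf embedding} of forests is an injection that fixes the roots and commutes with the parent function.

A {\bf thread} of height $\alpha\leq\omega_1$ is a tuple $x=\langle\xi,x_1,\ldots,x_m\rangle$ with $m\geq 1$, $\xi<\omega_1$ and $x_i:\alpha\longrightarrow\omega_1$. For $\beta\leq\alpha$, its restriction is $x\res\beta=\langle\xi,x_1\res\beta,\ldots,x_m\res\beta\rangle$.

Using Theorem \ref{Th:Diamond}, we define a thread $D_\alpha$ of height $\alpha$ for each countable limit ordinal $\alpha$. If $Q_\alpha$ is a nonempty partial order, let $g_\alpha$ be the $<_L$-least filter on it that meets every dense set definable with parameters in $\langle L_\alpha,\in,Q_\alpha,Z_\alpha\rangle$. If, moreover, exactly one thread $x$ of height $\alpha$ satisfies
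\[
(\forall\beta<\alpha)(\exists q\in g_\alpha)(\langle q,x\res\beta\rangle\in Z_\alpha),
\]
let $D_\alpha=x$. In all other cases, let $D_\alpha$ be the $<_L$-least thread of height $\alpha$. The sequence $D$ of these threads is definable over $L_{\omega_1}$ without parameters. A thread $x$ is {\bf free} if $x\res\alpha\neq D_\alpha$ for every countable limit ordinal $\alpha$ that is at most the height of $x$.

\begin{definition}
Let $A$ be a forest. A condition $p\in\PP_A$ consists of a countable ordinal $\hgt(p)$, a countable set $\dom(p)\subseteq A^+$ such that $\omega_1\cup\dom(p)$ is a subforest, and functions $p(a):\hgt(p)\longrightarrow\omega_1$ for $a\in\dom(p)$. We require that for each $a\in\dom(p)$ the thread
\[
p[a]=\langle\xi,p(a_1),\ldots,p(a_m)\rangle
\]
is free, where $\xi,a_1,\ldots,a_m=a$ is the path from a root to $a$. We put $q\leq p$ if $\hgt(q)\geq\hgt(p)$, $\dom(q)\supseteq\dom(p)$, and $q(a)\supseteq p(a)$ for all $a\in\dom(p)$.
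\end{definition}

We will extend conditions in two ways. First, the height can be increased by one with arbitrary new values, since no new limit ordinal is involved. Second, given $\alpha<\omega_1$, choose $\nu<\omega_1$ that does not occur as a value in any $D_\beta$ with $\beta\leq\alpha$. A thread of height $\alpha$ is free whenever its restriction to some $\eta\leq\alpha$ is free and its last coordinate is constantly $\nu$ on $[\eta,\alpha)$. So, by {\bf padding} with $\nu$, we can raise the height of a condition to any larger countable ordinal and add any point of $A^+$ to its domain.

If $G$ is generic for $\PP_A$ and $a\in A^+$, then the threads $p[a]$ with $p\in G$ are therefore the restrictions of one free thread $G[a]$ of height $\omega_1$. By the first method of extension, the threads $G[a]$ are pairwise distinct. We write $H(G)$ for the $H_{\omega_2}$ of $L[G]$.

\begin{lemma} \label{Th:Forcing}
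Let $A$ and $B$ be forests.
\begin{itemize}
\item[(I)] An embedding $j:A\longrightarrow B$ induces a complete embedding $j:\PP_A\longrightarrow\PP_B$.
\item[(II)] $\PP_A$ adds no countable sequences of ordinals and has the $\omega_2$-chain condition.
\item[(III)] If $G$ is generic for $\PP_A$, then each element of $H(G)$ lies in $L[G\cap\PP_s]$ for some small subforest $s$.
\end{itemize}
\end{lemma}

\begin{proof}
For (I), we may assume that $j$ is an inclusion. Restriction to $A$ is an order-preserving map from $\PP_B$ to $\PP_A$ that fixes $\PP_A$, so incompatibility is preserved. Suppose that $p\in\PP_B$ and that $q\in\PP_A$ extends the restriction of $p$. Pad the functions $p(b)$ with $b\notin A$ to length $\hgt(q)$, and adjoin them to $q$. The result is a common extension of $p$ and $q$.

For (II), we may assume that $A^+\neq\emptyset$. Let $p_0\in\PP_A$, and let $E_k$ be dense and open for $k\in\omega$. Take a countable elementary submodel $X$ of a large $H_\theta$ containing $A$, $D$, $p_0$ and every $E_k$. Let $\alpha=X\cap\omega_1$, and enumerate $A^+\cap X$ as $\{a_k\mid k\in\omega\}$. Choose $p_0\geq p_1\geq\cdots$ in $X$, with heights cofinal in $\alpha$, so that $p_{k+1}\in E_k$, $a_k\in\dom(p_{k+1})$, and $p_{k+1}(a_k)$ is not an initial segment of the last coordinate of $D_\alpha$. The last requirement can be met within $X$ by appending either $0$ or $1$. The coordinatewise union $q$ of this sequence has height $\alpha$ and domain $A^+\cap X$, and $q[a]\neq D_\alpha$ for all $a$ in its domain. So $q$ is a condition, and it belongs to every $E_k$.

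Two conditions of the same height that agree on their common domain are compatible, since their union is a condition. The chain condition now follows from the Continuum Hypothesis and the $\Delta$-system lemma.

For (III), code the given element by a subset of $\omega_1$. By (II), a nice name for this subset involves at most $\omega_1$ conditions.
\end{proof}

\begin{lemma} \label{Th:Threads}
If $G$ is generic for $\PP_A$, then the free threads of height $\omega_1$ in $L[G]$ are exactly the threads $G[a]$ with $a\in A^+$.
\end{lemma}

\begin{proof}
By parts (I) and (III) of Lemma \ref{Th:Forcing}, we may assume that $A$ is small. After renaming its points, $A\subseteq L_{\omega_1}$, and then $\PP_A\subseteq L_{\omega_1}$. Suppose that $p$ forces $\dot x$ to be a thread of height $\omega_1$ that differs from every $\dot G[a]$. We will find an extension of $p$ forcing that $\dot x$ is not free.

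Let $Q$ be the order of $\PP_A$ below $p$. Let $Z$ consist of the pairs $\langle q,t\rangle$ such that $q\leq p$, $t$ is a thread of countable height, and $q$ forces $t$ to be a restriction of $\dot x$. By Lemma \ref{Th:Forcing}(II), the following sets are dense in $Q$:
\begin{itemize}
\item[(i)] for $\beta<\omega_1$, the set of $q$ such that $\hgt(q)\geq\beta$ and $\langle q,t\rangle\in Z$ for some $t$ of height $\beta$;
\item[(ii)] for $a\in A^+$, the set of $q$ such that $a\in\dom(q)$ and $\langle q,t\rangle\in Z$ for some $t$ of height at most $\hgt(q)$ that is not a restriction of $q[a]$.
\end{itemize}
Choose a countable limit $\alpha$ such that $Q$ and $Z$ restrict to $Q_\alpha$ and $Z_\alpha$, and $L_\alpha$ is an elementary substructure of $L_{\omega_1}$ equipped with $\in$, $Q$, $Z$ and the parent function. For $\beta<\alpha$ and $a\in A^+\cap L_\alpha$, the intersections of the sets (i) and (ii) with $L_\alpha$ are dense in $Q_\alpha$. They are definable in $\langle L_\alpha,\in,Q_\alpha,Z_\alpha\rangle$, using $\beta$ and the finite path to $a$ as parameters. So $g_\alpha$ meets all of them.

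By (i), the conditions in $g_\alpha$ decide $\dot x\res\beta$ for every $\beta<\alpha$. These decisions cohere because $g_\alpha$ is a filter, so they are the restrictions of $D_\alpha$. Let $q$ be the coordinatewise union of $g_\alpha$. It has height $\alpha$ and domain $A^+\cap L_\alpha$. By (ii), $q[a]\neq D_\alpha$ for every $a$ in its domain, so $q$ is a condition. It extends $p$ and forces $\dot x\res\alpha=D_\alpha$.
\end{proof}

Next we give a condition on an embedding of forests that guarantees partial elementarity. Every embedding is a {\bf $0$-embedding}. An embedding $j:A\longrightarrow B$ is a {\bf $(k+1)$-embedding} if for every small subforest $s\subseteq A$ there is a $k$-embedding $i:B\longrightarrow A$ such that $i\circ j$ is the identity on $s$. By induction on $k$, every $(k+1)$-embedding is a $k$-embedding, and every isomorphism is a $k$-embedding.

\begin{lemma} \label{Th:Elementarity}
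Let $j:A\longrightarrow B$ be a $k$-embedding. If $G$ is generic for $\PP_B$, then $H(j^{-1}[G])\prec_{e,k}H(G)$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all embeddings and generic filters at once. For $k=0$, we have an inclusion of transitive sets. Let $j$ be a $(k+1)$-embedding, let $\psi$ be $\Sigma_{k+1}$, and let $x\in H(j^{-1}[G])$. Since $j$ is a $k$-embedding, $\psi(x)$ persists from $H(j^{-1}[G])$ to $H(G)$.

Suppose that $\psi(x)$ holds in $H(G)$ and fails in $H(j^{-1}[G])$. By Lemma \ref{Th:Forcing}, there are a small $s\subseteq A$, a $\PP_s$-name $\tau$ for $x$, and $p\in j^{-1}[G]\cap\PP_s$ such that $p$ forces in $\PP_A$ that $H_{\omega_2}\models\neg\psi(\tau)$. Choose $q\leq j(p)$ in $G$ that forces $H_{\omega_2}\models\psi(j(\tau))$. Let $i:B\longrightarrow A$ be a $k$-embedding such that $i\circ j$ is the identity on $s$. Then $i(q)\leq p$ and $i(j(\tau))=\tau$. Let $K$ be generic for $\PP_A$ with $i(q)\in K$. Since $q\in i^{-1}[K]$ and $p\in K$,
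\[
H(i^{-1}[K])\models\psi(\tau^K)\quad\textrm{and}\quad H(K)\models\neg\psi(\tau^K).
\]
This contradicts the induction hypothesis for $i$.
\end{proof}

We use uncountable versions of the back-and-forth trees of computable structure theory (see \cite{hw02}). Let $A_0$ be the tree with just a root, and let $B_0$ be obtained by giving this root one child. The tree $A_{k+1}$ has a root with $\omega_2$ children, each of which is the root of a copy of $B_k$. The tree $B_{k+1}$ is obtained from $A_{k+1}$ by giving the root one more child, which is the root of a copy of $A_k$. The definition of a $k$-embedding applies unchanged to trees with a single root. Define formulae
\[
\varepsilon_0(x):\ x\textrm{ has a child};\qquad\varepsilon_{k+1}(x):\ x\textrm{ has a child }y\textrm{ such that }\neg\varepsilon_k(y).
\]

\begin{lemma} \label{Th:Trees}
The inclusion of $A_k$ in $B_k$ is a $k$-embedding. The formula $\varepsilon_k$ holds at the root of $B_k$ and fails at the root of $A_k$.
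\end{lemma}

\begin{proof}
The second claim is immediate by induction. For the first, observe that $k$-embeddings can be assembled componentwise: if an embedding of trees maps the children of one root bijectively to the children of the other, and acts by a $k$-embedding on the subtree rooted at each child, then it is a $k$-embedding. This follows by induction on $k$, choosing the map $i$ separately on each subtree. For the same reason, an embedding of forests that acts by a $k$-embedding on the tree at each root is a $k$-embedding.

The case $k=0$ is trivial. Assume the claim for $k$, and let $s\subseteq A_{k+1}$ be small. Choose a bijection from the children of the root of $B_{k+1}$ to the children of the root of $A_{k+1}$ that fixes those in $s$. Extend it by the identity on the subtrees rooted at children in $s$, by isomorphisms on the other copies of $B_k$, and by a copy of the inclusion $A_k\subseteq B_k$ on the additional subtree. The result is a $k$-embedding of $B_{k+1}$ into $A_{k+1}$ that fixes $s$ pointwise.
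\end{proof}

\begin{lemma} \label{Th:NTower}
For every $n\geq 1$, there is an absolute $n$-tower.
\end{lemma}

\begin{proof}
Begin in $L$. For $\gamma<\omega_1$, let $F_\gamma$ be the forest that has a copy of $A_n$ at each root $\xi<\gamma$ and a copy of $B_n$ at each root $\xi\geq\gamma$. Regard these as subforests of $F_0$. By Lemma \ref{Th:Trees} and the observation in its proof, the inclusion $F_\gamma\subseteq F_\beta$ is an $n$-embedding whenever $\beta<\gamma$.

Let $G$ be generic for $\PP_{F_0}$. In $L[G]$, put
\[
\delta=\omega_1,\qquad c=\langle\omega_1,D\rangle,\qquad R=\mathcal{P}(\omega)\cap L_{\omega_1},\qquad H_\gamma=H(G\cap\PP_{F_\gamma}).
\]
Each $H_\gamma$ is the $H_{\omega_2}$ of a model of $\ZFC$ with the same $\omega_1$ as $L$. So it satisfies $\KPI$ and full collection, its least uncountable ordinal is $\delta$, and (T3) holds. Lemma \ref{Th:Elementarity} gives the rest of (T1).

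Represent the root $\xi$ by $\langle\xi\rangle$, and read ``$y$ is a child of $x$'' as ``$y$ is a free thread of height $\omega_1$, and deleting its last coordinate gives $x$''. This relation is $\Delta_1$ in the parameter $c$. By Lemma \ref{Th:Threads}, it defines a copy of $F_\gamma$ in $H_\gamma$. Under this reading, $\varepsilon_n(\langle\xi\rangle)$ becomes a $\Sigma_{n+1}$-formula $\phi(\xi,c)$, and Lemma \ref{Th:Trees} gives (T2).

Carry out this forcing over a countable transitive model of a sufficiently large finite fragment of $\ZFC+\VL$. Theorem \ref{Th:Gandy} then yields a low model $\cW$ in which some sequence $\langle H_\gamma\mid\gamma<\delta\rangle$ satisfies (T1)--(T3), with $\delta$ the least uncountable ordinal of $\cW$ and of every $H_\gamma$, and with $c$ and $R$ defined from $L_\delta$ as above. By Lemma \ref{Th:Low}, $\delta$ is nonstandard, so we have an $n$-tower.

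Let $\cM$ be its limit, and suppose that $\cM\prec_{e,n}\cN\models\KP$. The least uncountable ordinal of $\cM$ is $\delta$. Since countability is $\Sigma_1$ and $n\geq 1$, the same is true of $\cN$. The two models compute the same $L_\delta$, and hence the same $c$ and $R$. So the tower is absolute.
\end{proof}

Lemmas \ref{Th:Limit}, \ref{Th:Sealing}, \ref{Th:ZeroTower} and \ref{Th:NTower} together prove the following.

\begin{theorem} \label{Th:Counterexample}
Let $n\in\omega$. There are a countable $\omega$-standard model $\cM$ of $\KPI+\Pi_n\Coll+\Pi_{n+1}\Fnd$ and an $\cL$-sentence $\sigma$ true in $\cM$ such that no proper $\Sigma_n$-elementary end extension of $\cM$ satisfies $\KP+\sigma$. \qed
\end{theorem}

In these models, the nonempty $\Sigma_{n+1}$-class $\{\xi<\delta\mid\phi(\xi,c)\}$ has no least element.

\begin{corollary} \label{Th:Independence}
For every $n\in\omega$, the theory $\KPI+\Pi_n\Coll+\Pi_{n+1}\Fnd$ has an $\omega$-standard model in which $\Sigma_{n+1}\Fnd$ fails. In particular, $\KP$ does not prove $\Sigma_1\Fnd$. \qed
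\end{corollary}

The proof of Lemma \ref{Th:NTower} uses $n\geq 1$ only to show that the tower is absolute. Corollary \ref{Th:Independence} therefore does not depend on Theorem \ref{Th:Harrington}.

\section{Building end extensions using underspill} \label{sec:positive}

In this section we show that, for countable models of $\KP+\Pi_n\Coll$, the failure of underspill is the only obstruction to the conclusion of Theorem \ref{Th:McKenzie}. Instead of admissible covers, we combine the omitting types method for end extensions (see \cite{km68} and \cite[\S 2.2]{ck90}) with Barwise's idea \cite{bar75} of using collection to place infinitary derivations inside the model. Underspill ensures that these derivations can be chosen to be well-founded.

Let $\cM\models\KP$. Let $\cL_M$ be $\cL$ together with a constant $\bar a$ for each $a\in M$, and let $\cL_M^+$ have one further constant $\mathbf d$. In an extension of $\cM$, the constant $\bar a$ is always interpreted by $a$. Code $\bar a$ by $\langle 0,a\rangle$, code the other symbols by pairs $\langle 1,i\rangle$ with $i$ a natural number, and identify a formula with the element of $M$ that is the sequence of its symbols. The {\bf size} of a formula is the maximum of its length and the numbers $i$ that occur in this way. Although $\cM$ may contain nonstandard formulae, those of standard size are actual formulae, and the syntactic operations of $\cM$ are correct on actual formulae.

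\begin{definition}
An $\cL_M^+$-theory is {\bf $\Sigma_{n+1}$-presented} over $\cM$ if it is the set of actual sentences that belong to some class that is $\Sigma_{n+1}$ over $\cM$.
\end{definition}

A recursive theory that mentions only finitely many constants is $\Sigma_1$-presented. By Craig's trick, the same holds for a recursively enumerable one, up to logical equivalence. The set of $\Pi_n$-sentences of $\cL_M$ that are true in $\cM$ is $\Sigma_{n+1}$-presented.

\begin{theorem} \label{Th:Compactness}
Let $n\in\omega$, and let $\cM$ be a countable model of $\KP+\Pi_n\Coll$ with $\Sigma_{n+1}$-underspill. Let $T$ be an $\cL_M^+$-theory that is $\Sigma_{n+1}$-presented over $\cM$. Suppose that, for each $x\in M$, the theory $T\cap x^*$ holds in some $\Sigma_n$-elementary end extension of $\cM$ (possibly $\cM$ itself) under some interpretation of $\mathbf d$. Then the same is true of $T$.
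\end{theorem}

\begin{proof}
Adding the true $\Pi_n$-sentences of $\cL_M$ to $T$ preserves the hypotheses, so assume that $T$ contains them. Let $\mathsf{Ax}$ be a $\Sigma_{n+1}$-formula, with parameters, that presents $T$. Fix a Hilbert calculus for first-order logic whose only rule is modus ponens.

Work inside $\cM$. For an ordinal $\alpha$, an {\bf $\alpha$-derivation} is a set $P$ of pairs $\langle\psi,\beta\rangle$, where $\psi$ is a formula of size less than $\alpha$ and $\beta<\alpha$, with the following property. Writing $P_\beta=\{\chi\mid(\exists\eta<\beta)(\langle\chi,\eta\rangle\in P)\}$, each $\langle\psi,\beta\rangle\in P$ satisfies one of:
\begin{itemize}
\item[(i)] $\psi$ is a logical axiom, or a sentence such that $\mathsf{Ax}(\psi)$;
\item[(ii)] for some $\chi\in P_\beta$, the formula $\chi\Rightarrow\psi$ is in $P_\beta$;
\item[(iii)] $\psi$ is a sentence $(\forall v\in\bar a)\chi(v)$, and $\chi(\bar b)\in P_\beta$ for all $b\in a$.
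\end{itemize}
Let $\mathsf{Pr}(\alpha,\psi)$ say that $\psi\in\dom(P)$ for some $\alpha$-derivation $P$. By $\Pi_n\Coll$, both ``$P$ is an $\alpha$-derivation'' and $\mathsf{Pr}(\alpha,\psi)$ are $\Sigma_{n+1}$. Both persist when $\alpha$ is increased, and the union of a set of $\alpha$-derivations is an $\alpha$-derivation.

Returning to the metatheory, call $\psi$ {\bf derivable} if $\cM\models\mathsf{Pr}(\alpha,\psi)$ for some \emph{standard} $\alpha$. Derivable formulae have standard size, so they are actual formulae. They include $T$ and the logical axioms, and are closed under modus ponens. So the set $T^+$ of derivable sentences is deductively closed.

We claim that $T^+$ is consistent. Let $P$ be an $\alpha$-derivation with $\alpha$ standard, and let $x=\dom(P)$. By hypothesis, $T\cap x^*$ holds in an expansion of an end extension of $\cM$. Rule (iii) is sound in every end extension. So, by induction along the well-ordered set $\alpha^*$, every formula in $x^*$ holds in this structure under all assignments. In particular, no contradiction is derivable.

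Next we claim that, for each $a\in M$ and each formula $\chi(v)$,
\begin{equation} \label{eq:Rule}
\textrm{if }\chi(\bar b)\in T^+\textrm{ for all }b\in a^*,\textrm{ then }(\forall v\in\bar a)\chi(v)\in T^+.
\end{equation}
Assume the hypothesis of (\ref{eq:Rule}), and let $X$ be the class of ordinals $\alpha$ such that
\[
\cM\models(\forall b\in a)\mathsf{Pr}(\alpha,\chi(\bar b)).
\]
This class is $\Sigma_{n+1}$ over $\cM$. It is nonempty by $\Sigma_{n+1}\Coll$. It contains every nonstandard ordinal, since these lie above all standard ordinals. By underspill, $X$ contains a standard $\alpha$, and we may take $\alpha$ to exceed the size of $(\forall v\in\bar a)\chi(v)$. Work inside $\cM$, and write ``$P$ is an $\alpha$-derivation'' as $\exists w\,\theta(P,w)$ with $\theta$ a $\Pi_n$-formula. By collection, there is a set $u$ such that for each $b\in a$ there are $P,w\in u$ with $\theta(P,w)$ and $\chi(\bar b)\in\dom(P)$. Then
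\[
\bigcup\{P\in u\mid(\exists w\in u)\theta(P,w)\}\ \cup\ \{\langle(\forall v\in\bar a)\chi(v),\alpha\rangle\}
\]
is a set by $\Delta_{n+1}\Sep$, and is an $(\alpha+1)$-derivation. This proves (\ref{eq:Rule}).

For $a\in M$, consider the type $\{v\in\bar a\}\cup\{v\neq\bar b\mid b\in a^*\}$. Suppose that $\chi(v)$ implies every formula of this type over $T^+$. Then $\neg\chi(\bar b)\in T^+$ for all $b\in a^*$, so (\ref{eq:Rule}) gives $(\forall v\in\bar a)\neg\chi(v)\in T^+$. As $\chi(v)$ implies $v\in\bar a$, it is inconsistent with $T^+$. By the Omitting Types Theorem \cite[\S 2.2]{ck90}, $T^+$ has a model $\cN$ that omits all of these countably many types. Since $T^+$ contains the true $\Pi_n$-sentences of $\cL_M$, the map $a\mapsto\bar a^\cN$ is a $\Sigma_n$-elementary embedding. Since the types are omitted, $\cN$ is an end extension of its image.
\end{proof}

We can now prove our main result.

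\begin{theorem} \label{Th:Main}
Let $n\in\omega$, and let $\cM$ be a countable model of $\KP$. The following are equivalent:
\begin{itemize}
\item[(I)] $\cM$ satisfies $\Pi_n\Coll$ and has $\Sigma_{n+1}$-underspill;
\item[(II)] every $\cL_M$-theory that is true in $\cM$ and $\Sigma_{n+1}$-presented over $\cM$ holds in some covering $\Sigma_n$-elementary end extension of $\cM$;
\item[(III)] every $\cL_M$-sentence that is true in $\cM$ holds in some covering $\Sigma_n$-elementary end extension of $\cM$.
\end{itemize}
In particular, (I) implies the conclusion of Theorem \ref{Th:McKenzie}.
\end{theorem}

\begin{proof}
Assume (I), and let $S$ be a theory as in (II). The theory $T=S\cup\{\bar a\in\mathbf d\mid a\in M\}$ is $\Sigma_{n+1}$-presented. If $x\in M$ and $\bar a$ occurs in a sentence in $x^*$, then $a\in\mathsf{TC}(x)^*$. So $T\cap x^*$ holds in $\cM$ when $\mathbf d$ is interpreted by $\mathsf{TC}(x)$. Theorem \ref{Th:Compactness} now gives (II). It is clear that (II) implies (III).

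Assume (III). Below, $\theta$ denotes a $\Pi_n$-formula with parameters from $M$. Suppose that $\cM\models(\forall x\in b)\exists y\,\theta(x,y)$. Every covering $\Sigma_n$-elementary end extension satisfies $\exists u(\forall x\in b)(\exists y\in u)\theta(x,y)$, with the covering set as a witness. By (III), the negation of this sentence cannot hold in $\cM$. So $\cM\models\Pi_n\Coll$.

Suppose that underspill fails. Let $\delta$ be a nonstandard ordinal, and let $\exists y\,\theta(\xi,y)$ define the class of nonstandard ordinals. Then $\cM$ satisfies:
\begin{itemize}
\item[(a)] the class $\{\xi\leq\delta\mid\exists y\,\theta(\xi,y)\}$ has no least element;
\item[(b)] for every $u$, the class $\{\xi\leq\delta\mid(\exists y\in u)\theta(\xi,y)\}$ is empty or has a least element.
\end{itemize}
Here (b) follows from $\Delta_{n+1}\Sep$. By (III), both statements hold in some $\cN$ with $\cM\prec_{e,n}\cN$ in which a set $d$ contains every element of $M$. For $u=d$, the class in (b) contains every nonstandard $\xi\leq\delta$, so its least element is standard. The class in (a), computed in $\cN$, therefore contains a standard ordinal. It then has a least element, which is a contradiction.
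\end{proof}

\begin{corollary} \label{Th:Cases}
Let $n\in\omega$, and let $\cM$ be a countable model of $\KP+\Pi_n\Coll$. Statement (II) of Theorem \ref{Th:Main} holds in each of the following cases:
\begin{itemize}
\item[(i)] $\cM\models\Sigma_{n+1}\Fnd$;
\item[(ii)] $\cM$ is $\omega$-nonstandard and satisfies $\Sigma_{n+1}$-induction on the natural numbers (which follows from $\Pi_{n+1}\Fnd$);
\item[(iii)] $\cM$ is recursively saturated.
\end{itemize}
In case (iii), $\cM$ has a covering $\Sigma_n$-elementary end extension that is elementarily equivalent to $\cM$.
\end{corollary}

\begin{proof}
We check underspill. In case (i), it holds because there is no least nonstandard ordinal. In case (ii), fix a nonstandard natural number $k$. The property ``$m\leq k$ and $k-m$ is nonstandard'' holds of $0$, is preserved by successor, and fails of $k$. So the class of nonstandard ordinals is not $\Sigma_{n+1}$. In case (iii), a definable class that contains all standard natural numbers contains a nonstandard one, so the class of standard ordinals is not definable at all. Recursive saturation also provides $x\in M$ such that an $\cL$-sentence belongs to $x^*$ exactly when it is true in $\cM$. So the complete theory of $\cM$ is $\Sigma_1$-presented.
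\end{proof}

Case (i) recovers the theorems of Ressayre and McKenzie. By Corollary \ref{Th:Independence} and compactness, for every $n$ there are models in cases (ii) and (iii) that fail $\Sigma_{n+1}\Fnd$, so Theorem \ref{Th:Main} is strictly stronger. In fact, case (iii) shows that every completion of $\KP+\Pi_n\Coll$ has a countable model satisfying (II). In view of Theorem \ref{Th:Counterexample}, condition (I) therefore cannot be replaced by any first-order theory.

\section{Models of collection and powerset} \label{sec:powerset}

Fix $n\geq 1$, and let $S_n$ be the theory $\KPI+\textsf{Powerset}+\VL+\Pi_n\Coll$. In the notation of \cite{mck24, mck25}, this is $\mathsf M+\Pi_n\Coll+\VL$. In this section we find a countable model of $S_n$ with no proper $\Sigma_n$-elementary end extension satisfying $S_n$. Results of this kind for arithmetic are due to Wilkie and Paris \cite{wp89} and to Cornaros and Dimitracopoulos \cite{cd08}. For the method of obtaining collection from a cut in a finite sequence of nonstandard length, compare \cite{res87, mck19}.

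The theory $S_n$ proves that there are arbitrarily large cardinals (see \cite{mat01}). It also proves that if $\kappa>\omega$ is a cardinal, then $L_\kappa$ satisfies $\KPI+\VL$ and contains all subsets of its members \cite[\S 4]{mck25}.

\begin{definition}
Work in $\KPI$. Let $\langle x_0,\ldots,x_k\rangle$ be a sequence of transitive models of $\KPI+\VL$, each containing all subsets of its members, with $x_i\in x_{i+1}$ for $i<k$. The sequence is a {\bf ladder of length $k$} if:
\begin{itemize}
\item[(a)] for $i\leq k$, $x_i$ is a $\Sigma_{n-1}$-elementary substructure of $x_k$;
\item[(b)] for $i<k$, every $\Sigma_n$-formula with parameters in $x_i$ that holds in $x_k$ holds in $x_{i+1}$.
\end{itemize}
It is a {\bf correct ladder} if (a) and (b) hold with the universe in place of $x_k$.
\end{definition}

Correct ladders are ladders, and initial segments of ladders are ladders. Let $U_k$ be the theory $\KPI+$``there is a ladder of length $k$''. The last term of a ladder of length $k+1$ contains the sequence of the earlier terms and recognises it as a ladder, so it is a model of $U_k$. Therefore
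\begin{equation} \label{eq:Con}
\KPI\vdash(\forall k\in\omega)(\textrm{there is a ladder of length }k+1\Rightarrow\mathsf{Con}(U_k)).
\end{equation}

\begin{lemma} \label{Th:Ladders}
The theory $S_n$ proves that every correct ladder can be extended by one term to a correct ladder.
\end{lemma}

\begin{proof}
Work in $S_n$. We first show that $L_\kappa$ is $\Sigma_{n-1}$-elementary in the universe for arbitrarily large cardinals $\kappa$. For $n=1$ there is nothing to prove. For $n\geq 2$, let $F(\beta)$ be the least cardinal $\kappa>\beta$ such that every true $\Sigma_{n-1}$-statement $\exists y\,\psi$ with parameters in $L_\beta$ has a witness in $L_\kappa$. Separation and collection show that $F$ is total, and its graph is $\Delta_n$. By $\Sigma_n\Sep$, induction on $\omega$ holds for $\Sigma_n$-formulae, so all finite iterates of $F$ at $\beta$ exist. By collection they have a supremum, which is a cardinal of the required kind by the Tarski-Vaught test.

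Now let $\langle x_0,\ldots,x_k\rangle$ be a correct ladder. By $\Sigma_n\Sep$ and collection, there is a set containing witnesses for all true $\Sigma_n$-statements with parameters in $x_k$. Take $x_{k+1}$ to be an $L_\kappa$ as above whose elements include this set and $x_k$.
\end{proof}

\begin{theorem} \label{Th:Powerset}
Let $n\geq 1$. There is a countable model of $S_n$ that has no proper $\Sigma_n$-elementary end extension satisfying $S_n$.
\end{theorem}

\begin{proof}
By reflection, $L$ contains ladders of every finite length, so each $U_k$ is consistent. By G\"odel's Second Incompleteness Theorem, so is each $U_k+\neg\mathsf{Con}(U_k)$. Compactness gives a countable model $\cK$ of $\KPI$ with a nonstandard natural number $k$ such that $\cK\models\neg\mathsf{Con}(U_k)$ and $\cK$ contains a ladder $\langle x_0,\ldots,x_k\rangle$. Let
\[
J=\{j\leq k\mid k-j\textrm{ is nonstandard}\},
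\]
and let $\cM$ be the substructure of $\cK$ with domain $\bigcup_{j\in J}x_j^*$. The initial segment $J$ has no greatest element, and its complement in $[0,k]$ has no least element.

By (a), $x_j\prec_{e,n-1}\cM\prec_{e,n-1}x_k$ for $j\in J$. Then (b) gives $\cM\prec_{e,n}x_k$. As a union of the $x_j$, the structure $\cM$ satisfies \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, \textsf{Infinity} and $\VL$, and contains transitive closures. It contains each $x_j$ with $j\in J$, and every subset in $\cK$ of one of its members. So it satisfies \textsf{Powerset}. Using satisfaction in $x_k$ to form subsets in $\cK$, we see that it satisfies $\Sigma_n\Sep$, and hence $\Pi_1\Fnd$. Suppose that $\cM\models(\forall u\in b)\exists y\,\theta(u,y)$, where $\theta$ is $\Pi_n$ with parameters. In $\cK$, the set
\[
\{j\leq k\mid(\forall u\in b)(\exists y\in x_j)(x_k\models\theta(u,y))\}
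\]
contains every $j\leq k$ outside $J$. Its least element $j$ is therefore in $J$, and $x_j$ is a set of witnesses in $\cM$. This shows that $\cM\models S_n$. Moreover, since $\cM\prec_{e,n}x_k$, the two structures agree on the truth predicates for $\Sigma_{n-1}$- and $\Sigma_n$-formulae. So for each $j\in J$, $\langle x_0,\ldots,x_j\rangle$ is a correct ladder in $\cM$.

Suppose that $\cM\prec_{e,n}\cN\models S_n$ and $N\neq M$. As both models satisfy $\VL$, there is a new ordinal $\beta$, and $d=L_\beta^\cN$ contains every element of $M$. Being a correct ladder is expressed by applying connectives and bounded quantifiers to $\Sigma_n$-formulae. It is therefore absolute between $\cM$ and $\cN$, and is $\Delta_{n+1}$ in $\cN$. Hence
\[
\{j\leq k\mid d\textrm{ contains a correct ladder of length }j\}
\]
is a set in $\cN$ that includes $J$. Its greatest element lies outside $J$, so it is $k-m$ for a standard $m$. Applying Lemma \ref{Th:Ladders} in $\cN$ a total of $m+1$ times produces a ladder of length $k+1$. By (\ref{eq:Con}), $\cN\models\mathsf{Con}(U_k)$. This is impossible, because $\cK$, $\cM$ and $\cN$ have the same natural numbers with the same arithmetic.
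\end{proof}

This argument depends on a nonstandard natural number. We do not know whether, for $n\geq 1$, every countable $\omega$-standard model of $\KP+\Pi_n\Coll$ has a covering $\Sigma_n$-elementary end extension that satisfies just $\KP+\Pi_n\Coll$.

\end{document}
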